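\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZM}{\mathbb{Z}M}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FIM}{\mathrm{FIM}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\title[Long cycles in free inverse monoids]{A short proof that free inverse monoids are not $\mathrm{FP}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free inverse monoid, Cayley graph, homological finiteness property.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gray and Steinberg that no free inverse monoid of non-zero rank is of type left-$\FP_2$ or right-$\FP_2$. It starts from the defining relations, treats all ranks at once, and amounts to counting the entrances of a closed path into one set of vertices of the Cayley graph.
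\end{abstract}

\maketitle

The idempotents of an inverse monoid commute, and in a free inverse monoid finitely many monoid relations do not suffice to make them do so. This was discovered by Schein~\cite{Schein}. Gray and Steinberg~\cite{GS} later showed that the failure of finite presentability can be detected homologically.

The purpose of this note is to give a simpler proof of their theorem.

\begin{Thm}[Gray and Steinberg]\label{t:main}
If $X$ is any non-empty set, then the free inverse monoid $\FIM(X)$ is not of type left-$\FP_2$ and not of type right-$\FP_2$.
\end{Thm}

We know of two earlier proofs. The original one reduces to rank one by a theorem of Pride~\cite{Pride} on retracts. It then uses normal forms to write down a basis for the first homology of the Cayley graph, and checks case by case that a certain filtration consists of submodules. The second, due to Nyberg-Brodda~\cite{NB}, needs neither retracts nor normal forms. He extends the conjugation action of the monogenic free inverse monoid on its idempotents to an action on a square complex, grades the module of $2$-chains, and constructs a chain map under which the syzygies reach infinitely many degrees. For background on inverse monoids, see~\cite{Lawson}.

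Both proofs have to keep track of how the monoid acts on cycles. The only property of the action used here is that it preserves the length of a path. This leaves a question about a graph, namely whether every cycle is a sum of short ones, and we answer it by finding a set of vertices whose entrances are far from its exits. The other ingredients are borrowed. The passage to the homology of the Cayley graph is from~\cite{GS}, and the link between $\FP_2$ and cycles of bounded length is familiar from group theory. Our long cycle comes from a pair of commuting idempotents, as do the cycles in~\cite{NB} and the relations used by Schein (see also~\cite{CR}).

A monoid $M$ is of type \emph{left-$\FP_2$} if the trivial left $\ZM$-module $\Z$ has a projective resolution whose terms in degrees $0$, $1$ and $2$ are finitely generated. Using right modules gives the property \emph{right-$\FP_2$}. Finitely presented monoids have both properties (see~\cite{OK}), so Theorem~\ref{t:main} contains Schein's result.

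\begin{Cor}[Schein]
If $X$ is non-empty, then $\FIM(X)$ has no finite monoid presentation.
\end{Cor}

Inversion is an anti-automorphism of $\FIM(X)$, so only the left-handed half of Theorem~\ref{t:main} needs proof. The one outside result we use is the following consequence of Schanuel's lemma~\cite[Proposition~VIII.4.3]{Brown}. If $M$ is of type left-$\FP_2$ and $P_k\to\cdots\to P_0\to\Z\to 0$ is an exact sequence of left $\ZM$-modules, with $k\leq 1$ and each $P_i$ finitely generated and projective, then the leftmost map has finitely generated kernel.

For a monoid $M$ and a subset $A\subseteq M$, the \emph{Cayley graph} $\Gamma=\Gamma(M,A)$ has vertex set $M$ and an edge $m\xrightarrow{\,a\,}ma$ for each $m\in M$ and $a\in A$. Paths may traverse edges in either direction unless they are called \emph{directed}. We regard a path as a $1$-chain by adding up its edges, with a minus sign for each backward traversal. As for any graph, the kernel $H_1(\Gamma)$ of the boundary map $d\colon C_1(\Gamma)\to C_0(\Gamma)$ is generated as an abelian group by the closed paths. Left multiplication makes $d$ a map of $\ZM$-modules. Here $C_0(\Gamma)=\ZM$, and $C_1(\Gamma)$ is free on the edges $1\xrightarrow{\,a\,}a$, whose boundaries are the elements $a-1$.

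\begin{Lemma}\label{l:short}
Let $M$ be a monoid of type left-$\FP_2$, generated by a set $B$. Then each finite subset of $B$ lies in a finite set $A\subseteq B$ for which the abelian group $H_1(\Gamma(M,A))$ is generated by closed paths of bounded length.
\end{Lemma}

\begin{proof}
The kernel of the augmentation $\ZM\to\Z$ is a finitely generated left ideal. It is generated by the elements $b-1$ with $b\in B$, since $mb-1=m(b-1)+(m-1)$. So it is generated by those with $b$ in some finite set $A\subseteq B$, which we may enlarge to contain the given subset. For $\Gamma=\Gamma(M,A)$ the sequence
\[
C_1(\Gamma)\xrightarrow{\ d\ }C_0(\Gamma)\longrightarrow\Z\longrightarrow 0
\]
is then exact. Hence $H_1(\Gamma)$ is a finitely generated module, and so it is generated as a module by finitely many closed paths. The translates of these paths by elements of $M$ generate it as an abelian group, and a translate of a closed path is a closed path of the same length.
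\end{proof}

From now on $M=\FIM(X)$. This is the monoid with generators $X\cup X^{-1}$ and defining relations
\[
ww^{-1}w=w,\qquad ww^{-1}zz^{-1}=zz^{-1}ww^{-1},
\]
where $w$ and $z$ run over all words and $w^{-1}$ is the formal inverse of $w$. Fix $x\in X$. The \emph{height} $h(w)$ of a word $w$ is the exponent sum of $x$ in $w$. Let $V(w)$ be the set of heights visited by $w$, that is, the heights of all its prefixes, including the empty word and $w$ itself. In rank one this is the vertex set of the Munn tree~\cite{Munn}, but we need only the following easy fact.

\begin{Lemma}\label{l:heights}
Both $h(w)$ and $V(w)$ depend only on the element of $M$ represented by $w$.
\end{Lemma}

\begin{proof}
We have $h(wz)=h(w)+h(z)$ and $V(wz)=V(w)\cup(h(w)+V(z))$, so having the same pair $(h,V)$ is a congruence on words. The word $ww^{-1}$ retraces its steps, and so has the pair $(0,V(w))$. Therefore both sides of the first defining relation have the pair $(h(w),V(w))$, and both sides of the second have the pair $(0,V(w)\cup V(z))$.
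\end{proof}

Thus $h$ and $V$ are functions on $M$, and for $m\in M$ and $a\in X\cup X^{-1}$ we have
\begin{equation}\label{e:step}
|h(ma)-h(m)|\leq 1,\qquad V(ma)=V(m)\cup\{h(ma)\}.
\end{equation}
We come to the main step, which is illustrated in Figure~\ref{f:square}.

\begin{Prop}\label{p:long}
Let $\{x,x^{-1}\}\subseteq A\subseteq X\cup X^{-1}$, let $\Gamma=\Gamma(M,A)$ and let $n\geq 1$. Then the closed paths of length at most $n$ do not generate the abelian group $H_1(\Gamma)$.
\end{Prop}

\begin{proof}
Put
\[
S=\{m\in M : n\in V(m)\text{ and }-n\notin V(m)\}.
\]
Call an edge $m\to ma$ an \emph{entrance} if $m\notin S$ and $ma\in S$, and an \emph{exit} if $m\in S$ and $ma\notin S$. By~\eqref{e:step}, an entrance must add $n$ to $V$ and so ends at height $n$, while an exit must add $-n$ and so ends at height $-n$. Let $\varphi\colon C_1(\Gamma)\to\Z$ be the additive map sending each entrance to $1$ and every other edge to $0$.

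We claim that $\varphi$ vanishes on each closed path of length at most $n$. This is clear if the path uses no entrance. Otherwise it visits height $n$, and is too short to reach height $-n$, so it uses no exit. It therefore moves into $S$ exactly when it traverses an entrance forwards, and out of $S$ exactly when it traverses one backwards. Being closed, it does these equally often, which proves the claim.

Now let $u=x^nx^{-n}$ and $v=x^{-n}x^n$, and let $p$ and $q$ be the directed paths from $1$ labelled by $uv$ and $vu$. Since $uv=vu$ in $M$, we have $p-q\in H_1(\Gamma)$. The path $p$ reaches height $n$ before height $-n$, so it enters $S$ exactly once. The path $q$ reaches height $-n$ first, so it never meets $S$. Hence $\varphi(p-q)=1$, and $p-q$ is not in the subgroup generated by the closed paths of length at most $n$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[thick,>=stealth]
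\fill[black!12,rounded corners] (2.6,1.1) rectangle (5.1,2.9);
\node at (4.75,2.6) {$S$};
\node (o) at (0,2.2) {$1$};
\node (u) at (4,2.2) {$u$};
\node (v) at (0,0) {$v$};
\node (w) at (4,0) {$uv=vu$};
\draw[->] (o) -- (u);
\draw[->] (u) -- (w);
\draw[->] (o) -- (v);
\draw[->] (v) -- (w);
\fill (2.6,2.2) circle (2pt) node[above left] {\small height $n$};
\fill (4,1.1) circle (2pt) node[below right] {\small height $-n$};
\node at (1.3,1.9) {$p$};
\node at (1.3,0.3) {$q$};
\end{tikzpicture}
\caption{The path $p$ passes through $S$, using one entrance and one exit (the dots). The path $q$ avoids $S$.}\label{f:square}
\end{figure}

If $M$ were of type left-$\FP_2$, then Lemma~\ref{l:short}, applied to the subset $\{x,x^{-1}\}$ of $B=X\cup X^{-1}$, would contradict Proposition~\ref{p:long}. This proves Theorem~\ref{t:main}.\qed

\begin{Rmk}
The same count proves the more general criterion of Nyberg-Brodda~\cite{NB}. Let $N$ be a monoid with a finite generating set $A$ and a homomorphism $\tau\colon N\to\FIM(\{x\})$, and pull $h$ and $V$ back to $N$. In our notation, his hypothesis provides pairs of commuting idempotents $e,f\in N$ for which
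\[
r:=\max V(e)\notin V(f),\qquad \ell:=\min V(f)\notin V(e),
\]
with $r-\ell$ arbitrarily large. His conclusion is that $N$ is not of type left- or right-$\FP_2$.

To see this, choose $c$ with $V(a)\subseteq[-c,c]$ for all $a\in A$. Given $n$, take a pair with $r-\ell>(n+2)c$, and let $S=\{m\in N: r\in V(m),\ \ell\notin V(m)\}$. In $\Gamma(N,A)$, entrances start within $c$ of height $r$, exits start within $c$ of height $\ell$, and each edge changes the height by at most $c$. So no closed path of length at most $n$ uses both an entrance and an exit, and $\varphi$ vanishes on all such paths. A directed path from $1$ through $e$ to $ef$ enters $S$ exactly once, whereas one from $1$ through $f$ to $fe=ef$ never meets $S$. By Lemma~\ref{l:short}, $N$ is not of type left-$\FP_2$. The right-handed statement follows by applying this to the opposite monoid and the homomorphism $m\mapsto\tau(m)^{-1}$.
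\end{Rmk}

\end{document}
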